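\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\gA{\mathfrak A}
\def\e{\varepsilon}
\def\f{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\supp{{\rm supp}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{The Tunnelling Exponent of a Chiral Quantum Hall Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wen conjectured that the exponent for tunnelling into the edge of a fractional quantum Hall fluid is fixed by the bulk, and equals $1/\nu$ in a Laughlin phase with Hall conductance $\nu e^2/h$. We prove this for lattice systems with finite range interactions of arbitrary strength, assuming that the bulk is gapped and that the low-lying energy-momentum spectrum of the edge is one-sided. No effective field theory is assumed. We show that the exponent of a local operator of charge $n$, if finite, is an integer whose parity is given by the statistics of the operator, and that it is at least $n^2/\nu$. If $r$ flux quanta form a local excitation of the bulk, the bound is attained for $n=r\nu$. In particular, the exponent of a chiral Laughlin edge at $\nu=1/3$ is exactly $3$.
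\end{abstract}

\section{Introduction}
The subject of this paper is the edge of a two-dimensional gapped system with a conserved charge, and the rate at which charge can be added to it at low energy. Let $\Omega$ be the ground state, $H\geq0$ the Hamiltonian and $B$ an operator which adds an electron near the edge. To lowest order in the coupling, the current which tunnels from a metal at bias $E$ is proportional to
\[
N_B(E):=\|1_{[0,E]}(H)B\Omega\|^2 .
\]
In a Fermi liquid this quantity is linear in $E$.

Wen \cite{Wen90,Wen95} proposed that the edge of a Hall fluid with conductance $\nu e^2/h$ is described by a chiral $U(1)$-current; see also \cite{FK}. For a Laughlin phase he deduced that $N_B(E)\sim E^{1/\nu}$, whatever the interaction and the confining potential. It has been debated ever since whether a microscopic system must behave in this way. Experiments show deviations \cite{Chang}. Some numerical studies attribute them to a reconstruction of the edge, that is, to the appearance of modes moving backwards \cite{WER}. Others suggest that the exponent depends on the interaction \cite{MJ}, even without reconstruction \cite{JJ}.

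The closest rigorous results are due to Antinucci, Mastropietro and Porta \cite{AMP} and to Mastropietro and Porta \cite{MP}, who determine edge correlations and edge transport by renormalization group methods. They concern weak perturbations of free fermions, hence integer $\nu$. Read \cite{Read} has argued, within continuum field theory, that a chiral edge is conformally invariant, and Semenoff \cite{Sem} has exhibited the edge current algebra in a lattice Chern--Simons model. We know of no earlier derivation of a fractional Hall exponent for a general class of lattice Hamiltonians.

Here we allow finite range interactions of any strength. We assume that the bulk is gapped, that the ground state approaches the bulk state away from the edge, and that the edge is chiral. The last condition refers only to the spectrum: in each charge sector, the states of low energy lie in a cone on one side of a Fermi momentum.

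Our first result is that the exponents cannot vary continuously. For a local charged operator $B$, either $N_B$ vanishes faster than any power, or there is an \emph{integer} $m=m(B)$ such that
\[
N_B(E)\asymp E^m,\qquad |\<B\Omega,B_x\Omega\>|\sim Z|x|^{-m},
\]
where $B_x$ is the translate of $B$ along the edge. The integer is odd if $B$ is fermionic and even otherwise (Theorem \ref{th:integer}).

The second result ties this integer to the bulk. If $B$ has charge $n$, then
\[
m(B)\geq n^2/\nu
\]
(Theorem \ref{th:lower}). For electrons with $0<\nu<1$ it follows that $N_B(E)=O(E^3)$, so the edge is never a Fermi liquid.

We then turn to Laughlin phases. These have $\nu=1/r$, and $r$ flux quanta inserted in the bulk amount to a local excitation of charge one. We prove that there are local operators of charge one with $m(B)=1/\nu$, and that this value is the generic one (Corollary \ref{co:laughlin}). This is Wen's prediction.

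The gap, the approach to the bulk, chirality and the property of flux quanta are hypotheses. They express that the system is in the given phase and that its edge is not reconstructed, and we do not verify them for a particular fractional model. We do not treat Coulomb interactions, disordered edges, or several branches with different Fermi momenta.

Our tools have several sources. The filtered charge operators and the formula for the Hall conductance are those of Bachmann, Bols, De Roeck and Fraas \cite{BBDF} and of Kapustin and Sopenko \cite{KS}, which rest on Hastings' quasi-adiabatic continuation. Lemma \ref{lm:high} follows \cite{Fred,HK}. In conformal field theory, the first two results correspond to the spin-statistics relation and to the unitarity bound for the $U(1)$-current \cite{BMT}. What we have to do is to obtain them on the lattice, where no scaling limit is known to exist.

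\section{Preliminaries}
We fix the notation, recall the locality estimates that we need, and state the hypotheses. We write $O(\ell^{-\infty})$ for a quantity bounded by $C_N(1+\ell)^{-N}$ for every $N$, and use $O(\e^\infty)$ similarly. The Fourier transform is $\widehat f(p)=\int f(x)e^{-ipx}dx$.

\subsection{Lattice systems and localized operators}
Each site $z=(x,y)\in\ZZ^2$ carries a spin, or finitely many fermionic modes, of bounded dimension. We denote by $\gA(X)$ the algebra of $X\subset\ZZ^2$ and by $\mathsf B_\ell(z)$ the ball of radius $\ell$ about $z$. Each site has a self-adjoint charge $Q_z$ with integer spectrum, uniformly bounded, and $Q_X=\sum_{z\in X}Q_z$. An operator $A$ has {\bf charge $n$} if $\sum_z[Q_z,A]=nA$, and is {\bf neutral} if $n=0$. For fermions $Q_z$ is the particle number, and operators of odd charge are called {\bf fermionic}. The bracket $[A,B\}$ is the anticommutator if both operators are fermionic, and the commutator otherwise.

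An operator is {\bf local} if it has finite support. It is {\bf localized at $z$} if all the norms
\[
\|A\|+\sup_\ell\,(1+\ell)^N{\rm dist}\big(A,\gA(\mathsf B_\ell(z))\big),\qquad N\geq 0,
\]
are finite. A family is {\bf uniformly localized} if each of these norms is bounded on it. Local approximants can be chosen with the same charge.

A {\bf Hamiltonian} is a formal sum $\sum_zh_z$ of uniformly bounded, neutral, self-adjoint terms, each supported within a fixed distance of $z$. It generates a dynamics $\tau_t$. We use the following standard facts, the last two being consequences of the Lieb--Robinson bound \cite{KS,NSY1,NSY2}. All constants are uniform on uniformly localized families.
\begin{itemize}
\item[(L1)] If $A,B$ have definite charges and are localized at $z,z'$, then $[A,B\}$ is localized at $z$, and each of its norms is $O(|z-z'|^{-\infty})$.
\item[(L2)] Let $\sum_zG_z(t)$, $0\leq t\leq1$, be a convergent sum of neutral, self-adjoint, uniformly localized terms. Conjugation by the unitaries that it generates preserves uniform localization, with constants independent of the number of terms. Omitting the terms at distance more than $\ell$ from $z$ changes the image of an operator localized at $z$ by $O(\ell^{-\infty})$.
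\item[(L3)] Let $u$ be a bounded, rapidly decreasing function and $A\in\gA(X)$. Up to an error $|X|\,\|A\|\,O(\ell^{-\infty})$, the operator $\int u(t)\tau_t(A)dt$ is supported in the $\ell$-neighbourhood of $X$ and depends only on the terms $h_z$ there. In particular, this map preserves uniform localization.
\end{itemize}

\subsection{Filtered charges}
A {\bf filter} is a real even function $w$ with $\widehat w\in C_c^\infty(\RR)$, $0\leq\widehat w\leq1$ and $\widehat w=1$ near $0$. Its {\bf width} is $\max\supp\widehat w$. We put $A^w=\int w(t)\tau_t(A)dt$. This operator changes the energy by at most the width. Let $u_0(t)=1_{t>0}-\int_{-\infty}^tw$ and
\[
k_{zz'}=\int u_0(t)\,\tau_t\big(i[h_{z'},Q_z]-i[h_z,Q_{z'}]\big)dt .
\]
These operators are neutral, self-adjoint, uniformly localized and antisymmetric in $z,z'$, and they vanish for large $|z-z'|$. Integration by parts gives
\begin{equation}\label{eq:dressing}
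Q_z^w=Q_z+\sum_{z'}k_{zz'},\qquad\text{hence}\qquad \sum_z[Q_z^w,A]=nA
\end{equation}
for every localized $A$ of charge $n$. We set $K_{XY}=\sum_{z\in X,z'\in Y}k_{zz'}$ and $K_X=K_{XX^c}$, so that $Q_X^w=Q_X+K_X$. For infinite sets these sums appear only inside commutators, which are taken term by term.

\subsection{The bulk}
The bulk is a Hamiltonian on $\ZZ^2$ together with a state $\omega$. Objects built from its dynamics carry a superscript $\circ$.
\begin{itemize}
\item[(G)] {\bf Gap.} $\omega$ is a ground state. Its GNS Hamiltonian has spectrum in $\{0\}\cup[\gamma,\infty)$ for some $\gamma>0$, and its kernel is spanned by the GNS vector $\Omega_\omega$.
\end{itemize}
Then $\omega(AB)-\omega(A)\omega(B)=O(|z-z'|^{-\infty})$ for neutral $A,B$ localized at $z,z'$ \cite{HK}. For a filter of width less than $\gamma$, the vector $\Omega_\omega$ is an eigenvector of each filtered charge. Hence $\omega([Q_X+K_X^\circ,A])=0$ for all $X$ and all localized $A$. For the half-planes $X=\{x>a\}$ and $Y=\{y\leq b\}$ we obtain
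\begin{equation}\label{eq:hall}
\sigma:=i\omega([K^\circ_X,K^\circ_Y])=-i\omega([Q_X,K^\circ_Y])=-i\omega([K^\circ_X,Q_Y]).
\end{equation}
This is the Kubo formula for the {\bf Hall conductance} \cite{BBDF,KS}, with $e=\hbar=1$ and a choice of orientation. We put $\nu=2\pi\sigma$. The number $\sigma$ does not depend on $a$, because $\omega([Q_z,K_Y^\circ])=-\omega([Q_z,Q_Y])=0$, and likewise not on $b$. It does not depend on the filter, because the last two equalities in \eqref{eq:hall} remain true if different filters are used for $X$ and $Y$.

\subsection{The edge}
We consider a Hamiltonian on the half-plane $\{y\geq0\}$ whose terms agree with those of the bulk outside a strip along the boundary. The Hamiltonian and the charges are covariant under the translations $A\mapsto A_x$, $x\in\ZZ$, along the edge. We call $y$ the {\bf depth} of $z$. From now on $\tau$, $A^w$ and $k_{zz'}$ refer to this system.
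\begin{itemize}
\item[(E)] {\bf Edge state.} $\f$ is a gauge and translation invariant ground state, $\f(AB_x)\to\f(A)\f(B)$ as $|x|\to\infty$, and, uniformly in $z$,
\[
\big\|(\f-\omega)|_{\gA(\mathsf B_{y/2}(z))}\big\|=O(y^{-\infty}).
\]
\end{itemize}
We work in the GNS representation of $\f$, with vector $\Omega$, energy $H\geq0$ and momentum $P\in\RR/2\pi\ZZ$, where $A_x\Omega=e^{-iPx}A\Omega$. The {\bf sector} $n$ is the closed span of the vectors $A\Omega$ with $A$ of charge $n$.
\begin{itemize}
\item[(C)] {\bf Chirality.} There are momenta $p_n=-p_{-n}$, with $p_0=0$, and for each $n$ there are constants $\delta,v,v'>0$ with the following property. Every point $(E,p)$ of the joint spectrum of $(H,P)$ in the sector $n$ with $E<\delta$ satisfies
\[
p=p_n+q,\qquad q\geq0,\qquad vq\leq E\leq v'q .
\]
\end{itemize}
A sector may have no spectrum below $\delta$. The opposite chirality is obtained by a reflection, which changes the sign of $\nu$.

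Hypotheses (G), (E) and (C) are in force throughout. When a charge $n$ is under discussion, we choose $\delta,v,v'$ valid for the three sectors $0,n,-n$, with $\delta<\min(\gamma,v)$, so that $q<1$ in (C). All filters have width less than $\delta$.

\section{Integrality of the exponents}
In this section $A$ and $B$ are localized operators of charge $n$. If $n=0$ we require $\f(A)=\f(B)=0$; otherwise this is automatic.

\subsection{Spectral densities}
The first lemma shows that high energies do not contribute at long distances.

\begin{lemma}\label{lm:high}
There is a bounded, rapidly decreasing function $u$, depending only on the filter, such that
\[
\f(A^*B_x)-\f\big((A^w)^*B^w_x\big)=\f\big([A^*,C_x\}\big),\qquad C=\int u(t)\,\tau_t\big(B+[H,[H,B]]\big)dt .
\]
\end{lemma}
\begin{proof}
Let $\theta(E)=1-\widehat w(E)^2$ for $E\geq0$ and $\theta(E)=0$ for $E\leq0$. Define $u$ by $\int u(t)e^{itE}dt=\theta(E)/(1+E^2)$. The right side and all its derivatives are integrable, so $u$ has the required properties. We have $C\Omega=\theta(H)B\Omega$ and $C^*\Omega=\theta(-H)B^*\Omega=0$. Thus the left side of the claim equals $\f(A^*C_x)$, while $\f(C_xA^*)=0$.
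\end{proof}

We define
\[
d_{AB}(x)=e^{ip_nx}\f\big([(A^w)^*,B_x^w\}\big),\qquad D_{AB}(q)=\sum_xd_{AB}(x)e^{iqx},\quad |q|\leq\pi .
\]
By locality $d_{AB}$ decreases rapidly, so $D_{AB}$ is smooth.

\begin{lemma}\label{lm:density}
The function $D_{AB}$ is supported in $(-1,1)$, and for every bounded Borel function $F$
\begin{equation}\label{eq:density}
\<A^w\Omega,F(P-p_n)B^w\Omega\>=\int_0^1F(q)D_{AB}(q)\frac{dq}{2\pi}.
\end{equation}
For $q>0$ we have $D_{BB}(q)\geq0$. For $q<0$ we have $D_{BB}(q)\geq0$ if $B$ is fermionic, and $D_{BB}(q)\leq0$ otherwise.
\end{lemma}
\begin{proof}
By the spectral theorem there are complex measures $\mu_\pm$, positive if $A=B$, such that
\begin{align*}
e^{ip_nx}\f\big((A^w)^*B^w_x\big)&=\<A^w\Omega,e^{-i(P-p_n)x}B^w\Omega\>=\int e^{-iqx}d\mu_+(q),\\
e^{ip_nx}\f\big(B^w_x(A^w)^*\big)&=\<(B^w)^*\Omega,e^{i(P-p_{-n})x}(A^w)^*\Omega\>=\int e^{-iqx}d\mu_-(q).
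\end{align*}
The four vectors have energy less than $\delta$. By (C), $\mu_+$ is supported in $[0,1)$ and $\mu_-$ in $(-1,0]$. The clustering in (E) says that $e^{-iPx}\to0$ weakly on $\Omega^\perp$, so neither measure has an atom. Finally $D_{AB}(q)dq/2\pi$ equals $\mu_++\mu_-$ in the fermionic case and $\mu_+-\mu_-$ otherwise. Restricting this identity to $q>0$ and to $q<0$ proves the lemma.
\end{proof}

The {\bf exponent} $m(B)\in\{1,2,\dots,\infty\}$ is one plus the order of vanishing of $D_{BB}$ at $0$. Since $D_{B^*B^*}(q)=\pm D_{BB}(-q)$, we have $m(B^*)=m(B)$.

\begin{theorem}\label{th:integer}
Suppose that $m=m(B)$ is finite. Then $m$ is odd if $B$ is fermionic and even otherwise. There are positive constants $c,C,Z$ such that, for small $E$ and large $|x|$,
\[
cE^m\leq N_B(E)\leq CE^m,\qquad \f(B^*B_x)=Z\,\frac{e^{-ip_nx}}{(ix)^m}+O(|x|^{-m-1}).
\]
If $m(B)=\infty$, then $N_B(E)=O(E^\infty)$ and $\f(B^*B_x)=O(|x|^{-\infty})$. In particular, $m(B)$ does not depend on the filter.
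\end{theorem}
\begin{proof}
Let $m$ be finite. By Lemma \ref{lm:density}, $D_{BB}(q)=\beta q^{m-1}+O(q^m)$ with $\beta>0$, and the sign for $q<0$ gives the parity of $m$. For small $E$ we may replace $B$ by $B^w$ in $N_B(E)$. Then (C) and \eqref{eq:density} give
\[
\int_0^{E/v'}D_{BB}(q)\frac{dq}{2\pi}\leq N_B(E)\leq\int_0^{E/v}D_{BB}(q)\frac{dq}{2\pi}.
\]
By Lemma \ref{lm:high}, $e^{ip_nx}\f(B^*B_x)=\int_0^1e^{-iqx}D_{BB}(q)dq/2\pi+O(|x|^{-\infty})$. Repeated integration by parts gives the asymptotics, with $Z=(m-1)!\,\beta/2\pi$. The same two formulae settle the case $m=\infty$.
\end{proof}

\subsection{Operators with large support}
The constants above depend on $B$. In Section \ref{laughlin} we shall need a bound which is uniform in the size of the support.

\begin{proposition}\label{pr:uniform}
Let $n\neq0$, and let $m$ be a positive integer such that $m(B)\geq m$ for all local $B$ of charge $n$. Let $A,B$ be contractions of charge $n$ supported in $[-L,L]\times[0,L^3]$. Then, for $x\geq6L$,
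\[
|\f(A^*B_x)|\leq C(L/x)^m+O(L^{-\infty}),
\]
with constants independent of $A,B,L$ and $x$.
\end{proposition}
\begin{proof}
The supports have polynomial size. By (L3) and Lemma \ref{lm:high}, we may therefore replace $A,B$ by $A^w,B^w$ at the cost of $O(L^{-\infty})$. Moreover $d_{AB}$ is bounded by a constant, and $d_{AB}(x')=O(|x'|^{-\infty})$ for $|x'|\geq3L$, uniformly in $A,B,L$.

By \eqref{eq:density}, $|D_{AB}|^2\leq D_{AA}D_{BB}$ on $(0,1)$. Hence $D_{AB}$ vanishes to order at least $m-1$ at $0$, and
\begin{equation}\label{eq:moments}
\sum_{|x'|\leq3L}(x')^jd_{AB}(x')=O(L^{-\infty}),\qquad 0\leq j\leq m-2 .
\end{equation}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ near $\pi$, and put
\[
\kappa(x)=\int_0^\pi\chi(q)e^{-iqx}\frac{dq}{2\pi}=\frac1{2\pi ix}+O(|x|^{-\infty}).
\]
Formula \eqref{eq:density} gives $e^{ip_nx}\f((A^w)^*B^w_x)=\sum_{x'}d_{AB}(x')\kappa(x-x')$. Up to $O(L^{-\infty})$, we may restrict the sum to $|x'|\leq3L$ and replace $\kappa$ by its leading term. In this range
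\[
\frac1{x-x'}=\sum_{j=0}^{m-2}\frac{(x')^j}{x^{j+1}}+O\Big(\frac{L^{m-1}}{x^m}\Big).
\]
The polynomial part is negligible by \eqref{eq:moments}. The remainder, summed over $O(L)$ values of $x'$, gives the bound.
\end{proof}

\section{The $U(1)$-current of the edge}
Let $\rho_z=Q_z^w-\f(Q_z)$ and $\rho_X=\sum_{z\in X}\rho_z$. For a Schwartz function $f$ we define the bounded operator
\[
J(f)=\sum_{x\in\ZZ}\ \sum_{0\leq y\leq W}f(\e x)\rho_{(x,y)} .
\]
Here $\e\to0$, and the integer $W$ may depend on $\e$ in any way such that $W\geq\e^{-1/2}$. We shall see that $J$ becomes a $U(1)$-current whose level is the Hall conductance.

\subsection{Null families}
A uniformly localized family of neutral operators $T_z$ is {\bf null} if $\|T_z\Omega\|=O(y^{-\infty})$. The family $\rho_z$ is null. Indeed, by (L3) and (E), $\rho_z$ differs by $O(y^{-\infty})$ from its bulk version, which annihilates $\Omega_\omega$, and so $\f(\rho_z^2)=O(y^{-\infty})$ by (E).

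\begin{lemma}\label{lm:null}
{\rm(a)} Let $B$ be localized. For a product of $l$ members of null families, of which the deepest has depth $Y$, we have $\|T^1_{z_1}\cdots T^l_{z_l}B_x\Omega\|=O(Y^{-\infty})$, uniformly in all positions.

{\rm(b)} If $T_z$ is null and $f$ is real, then $\|T_ze^{itJ(f)}\Omega\|=O(y^{-\infty})$, uniformly in $\e$, $W$ and $|t|\leq1$.
\end{lemma}
\begin{proof}
(a) When $0,y_1,\dots,y_l$ are put in increasing order, two consecutive values differ by at least $Y/l$. Up to $O(Y^{-\infty})$, the factors above this gap commute with those below it and with $B_x$. We move them to the right. Then a factor of depth at least $Y/l$ acts on $\Omega$.

(b) Let $J'$ be the part of $J(f)$ with sites in $\mathsf B_{y/2}(z)$. By (L2), $\|T_ze^{itJ(f)}\Omega\|=\|T_ze^{itJ'}\Omega\|+O(y^{-\infty})$. Moreover $\|(e^{itJ'}-1)\Omega\|\leq\|J'\Omega\|=O(y^{-\infty})$.
\end{proof}

\subsection{The commutation relations}
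Put $c_{zz'}=i[\rho_z,\rho_{z'}]$. Its norm is $O(|z-z'|^{-\infty})$. Since $\rho_z$ is null, $\|c_{zz'}\Omega\|$ decreases rapidly in $|z-z'|$ and $y$ jointly. By Lemma \ref{lm:null}(b), so does $\|c_{zz'}e^{itJ(f)}\Omega\|$. We define
\[
M_{(a,W)}=i[\rho_L,\rho_R],\qquad L=(a-W,a]\times[0,W],\quad R=(a,a+W]\times[0,W].
\]
Then, in norm,
\begin{equation}\label{eq:flux}
M_{(a,W)}=\sum_{x\leq a<x',\ y,y'\leq W}c_{zz'}+O(W^{-\infty}).
\end{equation}

\begin{lemma}\label{lm:level}
The family $M_{(a,W)}-\sigma/2$, indexed by the sites $(a,W)$, is null.
\end{lemma}
\begin{proof}
Let $C$ be the complement of $L\cup R$ in the half-plane. We expand $M_{(a,W)}$ by \eqref{eq:dressing}. Since $K_{LR}$ is neutral, $[Q_L+Q_R,K_{LR}]=-[Q_C,K_{LR}]$, and we find
\begin{align*}
[\rho_L,\rho_R]={}&[Q_C,K_{LR}]+[Q_L,K_{RC}]+[Q_R,K_{CL}]\\
&+[K_{LR},K_{RC}]+[K_{RC},K_{CL}]+[K_{CL},K_{LR}].
\end{align*}
Each term involves all three regions, and these meet only at $(a,W)$. By (L1) the family is uniformly localized.

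Next, the series $\Psi_a=\sum_{x\leq a<x'}c_{zz'}\Omega$, with no restriction on the depths, converges absolutely. By antisymmetry, $\Psi_a-\Psi_{a-1}=\sum_{z:\,x=a}\sum_{z'}c_{zz'}\Omega$. This vanishes by \eqref{eq:dressing}, because $\rho_z$ is neutral. Thus $\Psi_a=\Psi$ is independent of $a$, and \eqref{eq:flux} gives
\[
M_{(a,W)}\Omega=\Psi+O(W^{-\infty}).
\]
Let $M=M_{(0,W)}$ and $M'=M_{(\lfloor W/4\rfloor,W)}$. By (E) and the clustering of $\omega$,
\[
\|\Psi\|^2=\lim_{W\to\infty}\f(MM')=\lim_{W\to\infty}\f(M)\f(M')=\<\Omega,\Psi\>^2 .
\]
Hence $\Psi$ is a multiple of $\Omega$.

To find the multiple, take the overlapping rectangles $Y=(-\ell,\ell]\times[0,\ell]$ and $X=(0,2\ell]\times[0,2\ell]$. In the sum $i[\rho_Y,\rho_X]\Omega=\sum_{z\in Y,z'\in X}c_{zz'}\Omega$, the sites of depth greater than $\ell$ are negligible, and the pairs inside $X\cap Y$ cancel. The remaining pairs straddle the line $x=0$ or the line $x=\ell$. The sum is therefore $2\Psi+O(\ell^{-\infty})$. On the other hand,
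\[
i[\rho_Y,\rho_X]=i[Q_Y,K_X]+i[K_Y,Q_X]+i[K_Y,K_X].
\]
A neutral operator localized far from the boundary of a region almost commutes with the charge of that region. Inside the half-plane, the boundaries of $X$ and $Y$ meet only at $(0,\ell)$. Up to $O(\ell^{-\infty})$ we may thus replace $X,Y$ by $\{x>0\},\{y\leq\ell\}$, and $K$ by $K^\circ$. By (E) and \eqref{eq:hall}, the expectation in $\f$ tends to $\sigma+\sigma-\sigma$. We conclude that $2\Psi=\sigma\Omega$.
\end{proof}

A {\bf word} is a product of operators $J(f)$, with $f$ in a fixed finite set of test functions. Its length is denoted by $|u|$.

\begin{proposition}\label{pr:ccr}
Let $\Delta=[J(f),J(g)]-i\sigma\int f'g\,dx$.

{\rm(a)} If $f$ is real, then $\|\Delta e^{itJ(f)}\Omega\|=O(\e)$, uniformly for $|t|\leq1$.

{\rm(b)} Let $W=\lceil\e^{-1/2}\rceil$. Let $\xi=\sum_x\lambda_xB_x\Omega$, where $B$ is a fixed localized operator and $\sum_x|\lambda_x|$ is bounded by a power of $1/\e$. For any words $u,u'$,
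\[
\|u\Delta u'\xi\|\leq C\e^{1/2}\Big(1+\max_{|u''|\leq|u|+|u'|}\|u''\xi\|\Big).
\]
\end{proposition}
\begin{proof}
For $x<x'$, Taylor's formula gives
\[
f(\e x)g(\e x')-f(\e x')g(\e x)=\e\sum_{x\leq a<x'}(fg'-f'g)(\e a)+e_{xx'},
\]
where $|e_{xx'}|\leq C\e^2(x'-x)^4(1+|\e x|)^{-2}$. We multiply by $c_{zz'}$ and sum over $x<x'$ and $y,y'\leq W$. The left side becomes $i[J(f),J(g)]$. We also have $\e\sum_a(fg'-f'g)(\e a)=-2\int f'g+O(\e)$. By \eqref{eq:flux}, $i\Delta$ is the sum of a scalar $O(\e)$, an operator of norm $O(\e^\infty)$, and the two operators
\[
\Delta_1=\e\sum_a(fg'-f'g)(\e a)\big(M_{(a,W)}-\sigma/2\big),\qquad
\Delta_2=\sum_{x<x',\ y,y'\leq W}e_{xx'}c_{zz'} .
\]

(a) By Lemmas \ref{lm:level} and \ref{lm:null}(b), $\Delta_1$ contributes $O(\e^\infty)$. The joint decay of $\|c_{zz'}e^{itJ(f)}\Omega\|$ shows that $\Delta_2$ contributes at most $C\e^2\sum_x(1+|\e x|)^{-2}=O(\e)$.

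(b) The norms of the words are bounded by powers of $1/\e$, so only $\Delta_1$ and $\Delta_2$ need attention. Expand $u\Delta_1u'\xi$ into products as in Lemma \ref{lm:null}(a). Each product has a factor at depth $W$, and the coefficients have polynomially bounded $\ell^1$-norm. Hence $u\Delta_1u'\xi=O(\e^\infty)$.

By (L1), a repeated commutator of $c_{zz'}$ with a fixed number of operators $J$ has norm $O(|z-z'|^{-\infty})$, uniformly in $\e$. Therefore $\Delta_2$ and its repeated commutators with the letters of $u$ have norm $O(\e W)=O(\e^{1/2})$. Moving $\Delta_2$ to the left through $u$, we write $u\Delta_2u'\xi$ as a finite sum of such commutators applied to vectors $u''\xi$ with $|u''|\leq|u|+|u'|$.
\end{proof}

\subsection{The state of the current}
We introduce the form
\[
(f,g)=\frac\sigma{2\pi}\int_0^\infty p\,\overline{\widehat f(p)}\,\widehat g(p)\,dp,\qquad\|f\|^2=(f,f).
\]
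If $\widehat g$ is supported in $(0,\infty)$, then $i\sigma\int\bar f'g=(f,g)$. By Poisson summation, $J(f)$ transfers momentum in $\e\,\supp\widehat f$. Thus (C) implies, for small $\e$,
\begin{equation}\label{eq:annihilate}
J(\bar f)\Omega=0\qquad\text{if }\widehat f\in C_c^\infty(0,\infty).
\end{equation}
In conformal field theory, a state of the $U(1)$-current is computed from the commutation relations and an analyticity condition; see \cite{BMT} for positive energy and \cite[Section 4.2]{CLTW} for thermal states. We argue in the same way with the approximate relations.

\begin{theorem}\label{th:gauss}
We have $\nu\geq0$. For every real Schwartz function $f$,
\[
\lim_{\e\to0}\f\big(e^{iJ(f)}\big)=e^{-\|f\|^2/2}.
\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{lm:density} to $B=\sum_{y\leq W}(Q_{(0,y)}-\f(Q_{(0,y)}))$. The function $d_{BB}(x)=-i\sum_{y,y'\leq W}\f(c_{(0,y)(x,y')})$ is odd and decreases rapidly, uniformly in $W$. By \eqref{eq:flux} and Lemma \ref{lm:level}, $i\sum_{x>0}x\,d_{BB}(x)=\sigma/2+O(W^{-\infty})$. Hence
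\[
D_{BB}(q)=\big(\sigma+O(W^{-\infty})\big)q+O(q^3),
\]
and $\sigma\geq0$ because $D_{BB}\geq0$ for $q>0$. For any Schwartz function $g$ we have $\sum_xg(\e x)e^{-iqx}=\e^{-1}\widehat g(q/\e)+O(\e^\infty)$ on $[0,1]$. So \eqref{eq:density} gives $\|J(g)\Omega\|\to\|g\|$.

Given $\eta>0$, choose $g$ with $\widehat g\in C_c^\infty(0,\infty)$ and $\|f-g\|\leq\eta$. Let $\chi(t)=\f(e^{itJ(f)})$. In $\chi'(t)=i\f(e^{itJ(f)}J(f))$ we replace the last factor by $J(g)$, with an error at most $\eta+o(1)$. By \eqref{eq:annihilate} and Proposition \ref{pr:ccr}(a),
\begin{align*}
\f\big(e^{itJ(f)}J(g)\big)=\f\big([e^{itJ(f)},J(g)]\big)
&=i\int_0^t\f\big(e^{i(t-s)J(f)}[J(f),J(g)]e^{isJ(f)}\big)ds\\
&=it(f,g)\chi(t)+O(\e).
\end{align*}
As $\eta$ is arbitrary, $\chi'(t)+t\|f\|^2\chi(t)\to0$ uniformly on $[0,1]$. Since $\chi(0)=1$, the theorem follows.
\end{proof}

\section{The lower bound on the exponents}
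In this section $\nu>0$ and $n\neq0$. Let $m$ be the least exponent of a localized operator of charge $n$. We suppose that $m$ is finite and choose $B$ with $m(B)=m$. The minimality of $m$ is what will make the lattice corrections negligible.

We fix $g$ with $\widehat g\in C_c^\infty(\RR)$, a positive integer $l>\max\supp\widehat g$, and a filter of width less than $\delta/(3l+1)$. We take $W=\lceil\e^{-1/2}\rceil$, and normalize $B$ so that $D_{BB}(q)=2\pi q^{m-1}+O(q^m)$. For a localized $C$ of charge $n$ and $\widehat h\in C_c^\infty(\RR)$, put
\[
C[h]=\e\sum_xh(\e x)e^{ip_nx}C_x .
\]
For small $\e$ we have $C[h]\Omega=\widehat h((P-p_n)/\e)C\Omega$. If $C\Omega$ has energy less than $\delta$, then (C) shows that this vector has energy $O(\e)$. Since $m(C)\geq m$, Theorem \ref{th:integer} gives
\begin{equation}\label{eq:size}
\|C[h]\Omega\|=O(\e^{m/2}).
\end{equation}
For $C=B^w$, formula \eqref{eq:density} gives more precisely
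\begin{equation}\label{eq:limit}
\e^{-m}\|B^w[h]\Omega\|^2\longrightarrow\int|\widehat h|^2d\mu,\qquad d\mu=1_{p>0}\,p^{m-1}dp .
\end{equation}
We set $\xi=\e^{-m/2}B^w[g]\Omega$. Let $f_1,f_2,\dots$ be functions with $\widehat f_i\in C_c^\infty(1,\infty)$, whose Fourier transforms form an orthonormal basis of $L^2((1,\infty),\sigma p\,dp/2\pi)$. We fix $N$ and put $a_i=J(\bar f_i)$ for $i\leq N$.

\begin{lemma}\label{lm:ward}
For $j\leq3l$,
\[
a_{i_1}\cdots a_{i_j}\xi=n^j\e^{-m/2}B^w[\bar f_{i_1}\cdots\bar f_{i_j}g]\Omega+O(\e).
\]
For $j>l$ and small $\e$, the left side is zero.
\end{lemma}
\begin{proof}
In $[J(f),C_x]$ we expand $f$ about $\e x$. For every $S$ this gives, in norm,
\[
[J(f),C[h]]=\sum_{s<S}\e^s\,C^{(s)}[f^{(s)}h]+O(\e^S),\qquad C^{(s)}=\sum_{z=(x,y)}\frac{x^s}{s!}[\rho_z,C].
\]
The operators $C^{(s)}$ are localized, have charge $n$ and do not depend on $\e$. By \eqref{eq:dressing}, $C^{(0)}=nC$.

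By \eqref{eq:annihilate}, $a_{i_1}\cdots a_{i_j}B^w[g]\Omega$ is the repeated commutator of the $a_i$ with $B^w[g]$, applied to $\Omega$. We use the expansion $j$ times. Since $\|a_i\|=O(\e^{-3/2})$, the remainders are $O(\e^{1+m/2})$ if $S$ is large. The term of order zero is $n^jB^w[\bar f_{i_1}\cdots\bar f_{i_j}g]\Omega$. Each of the finitely many other terms has the form $\e^sC[h]\Omega$ with $s\geq1$ and $\widehat h\in C_c^\infty(\RR)$. Here $C$ is built from $j+1$ filtered factors, so $C\Omega$ has energy less than $\delta$, and \eqref{eq:size} applies. This proves the first claim.

For $j=l+1$, the vector lies in the sector $n$, has energy less than $\delta$, and has momentum $p_n+q$ with $-C\e\leq q<0$. It vanishes by (C), and then it also vanishes for larger $j$.
\end{proof}

\begin{lemma}\label{lm:words}
For words $u$ of length at most $3l$ in the $a_i$ and $a_i^*$, the vectors $u\xi$ are bounded as $\e\to0$. Using one of the relations
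\begin{equation}\label{eq:ccr}
[a_i,a_k^*]=\delta_{ik},\qquad[a_i,a_k]=[a_i^*,a_k^*]=0
\end{equation}
to exchange two adjacent letters of such a word makes an error $o(1)$ in $u\xi$.
\end{lemma}
\begin{proof}
The constants in \eqref{eq:ccr} are those of Proposition \ref{pr:ccr}. By part (b) of that proposition, the second claim follows from the first.

We prove the first claim by induction on the length. It holds for the empty word by \eqref{eq:limit}. Assume it up to length $j$, and consider a word of length $j+1$. By Proposition \ref{pr:ccr}(b), exchanging adjacent letters changes the vector by $O(1)$. If $|u|=j$, the same proposition gives
\[
\|a_i^*u\xi\|^2=\|a_iu\xi\|^2+\<u\xi,[a_i,a_i^*]u\xi\>=\|a_iu\xi\|^2+O(1).
\]
Thus we may bring the starred letters to the left one at a time and remove their stars, without affecting boundedness. We end with a word in the $a_i$ alone, which is bounded on $\xi$ by Lemma \ref{lm:ward} and \eqref{eq:limit}.
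\end{proof}

\begin{theorem}\label{th:lower}
Let $\nu>0$. Every localized operator $B$ of charge $n\neq0$ satisfies $m(B)\geq n^2/\nu$.
\end{theorem}
\begin{proof}
It suffices to treat the minimizer chosen above. With multi-indices $\mathbf j$ in $N$ variables, let
\[
\Pi=\sum_{|\mathbf j|\leq l}\frac{(-1)^{|\mathbf j|}}{\mathbf j!}(a^{\mathbf j})^*a^{\mathbf j}.
\]
This is a truncation of the normally ordered series for the projection onto the common kernel of $N$ annihilators. If we compute $a_i\Pi$ with the relations \eqref{eq:ccr}, the sum telescopes to
\[
\sum_{|\mathbf j|=l}\frac{(-1)^l}{\mathbf j!}(a^{\mathbf j})^*a_ia^{\mathbf j},
\]
which annihilates $\xi$ by Lemma \ref{lm:ward}. Lemma \ref{lm:words} then shows that $a^{\mathbf j}\Pi\xi\to0$ for $1\leq|\mathbf j|\leq l$. Therefore
\begin{equation}\label{eq:positive}
0\leq\|\Pi\xi\|^2=\sum_{|\mathbf j|\leq l}\frac{(-1)^{|\mathbf j|}}{\mathbf j!}\<a^{\mathbf j}\xi,a^{\mathbf j}\Pi\xi\>
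=\sum_{|\mathbf j|\leq l}\frac{(-1)^{|\mathbf j|}}{\mathbf j!}\|a^{\mathbf j}\xi\|^2+o(1).
\end{equation}
We let $\e\to0$. By Lemma \ref{lm:ward} and \eqref{eq:limit}, the inequality \eqref{eq:positive} becomes
\[
\sum_{j=0}^l\frac{(-n^2)^j}{j!}\sum_{i_1,\dots,i_j\leq N}\int\big|(\bar f_{i_1}\cdots\bar f_{i_j}g)^{\wedge}(p)\big|^2d\mu(p)\geq0 .
\]
The Fourier transform in the integrand is the scalar product of $\widehat f_{i_1}\otimes\dots\otimes\widehat f_{i_j}$ with the function $\widehat g(p+q_1+\dots+q_j)/(\sigma^jq_1\cdots q_j)$. By Parseval's identity, as $N\to\infty$ the sum of the squares increases to
\[
\nu^{-j}\int_{(1,\infty)^j}|\widehat g(p+q_1+\dots+q_j)|^2\,\frac{dq_1}{q_1}\cdots\frac{dq_j}{q_j}.
\]
This expression vanishes for $j>l$ and $p>0$. Put $\alpha=n^2/\nu$ and $d\lambda=1_{q>1}\,dq/q$. We have shown that
\[
\int|\widehat g|^2d\mu'\geq0,\qquad\mu':=e^{-\alpha\lambda}*\mu ,
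\]
where the exponential is a convolution series, with finitely many terms on each bounded set. The measure $\mu'$ depends only on $m$ and $\alpha$, and $\widehat g\in C_c^\infty(\RR)$ was arbitrary. Hence $\mu'$ is a positive measure on $[0,\infty)$.

Now $\mu=e^{\alpha\lambda}*\mu'$, and multiplication by the variable $p$ is a derivation for the convolution product. Thus
\[
p\mu=\alpha\,(p\lambda)*\mu+e^{\alpha\lambda}*(p\mu')\geq\alpha\,(p\lambda)*\mu .
\]
In terms of densities, $p^m\geq\alpha(p-1)^m/m$ for $p>1$. Letting $p\to\infty$ we obtain $m\geq\alpha$.
\end{proof}

Since $m(B)$ is an odd integer for a fermionic operator, we have the following consequence.

\begin{corollary}
Consider a system of fermions with $0<\nu<1$, and let $m_*\geq3$ be the least odd integer not smaller than $1/\nu$. Every localized operator $B$ of charge one satisfies $N_B(E)=O(E^{m_*})$ and $\f(B^*B_x)=O(|x|^{-m_*})$.
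\end{corollary}

\section{The case of Laughlin phases}\label{laughlin}
\subsection{Insertion of flux quanta}
The value of $\nu$ does not determine the phase of the bulk, and an upper bound on the exponent requires one more piece of information. We recall how flux is inserted \cite{KS}. Let $r$ be a positive integer, $I\subset\ZZ$ a finite interval and $Y=\{y\leq b\}$. Let $K^\circ_I$ be the part of $K^\circ_Y$ made of the terms $k^\circ_{zz'}$ with $x\in I$. Define $S(t)$ by $S(0)=1$ and
\[
S'(t)=2\pi ir\,e^{-2\pi irtQ_Y}K_I^\circ\,e^{2\pi irtQ_Y}\,S(t).
\]
The unitary $S_I=S(1)$ creates $r$ and $-r$ flux quanta at the ends of the segment $I\times\{b\}$. According to Laughlin's argument, these carry the charges $\pm r\nu$. The next condition involves only the bulk.
\begin{itemize}
\item[(F$_r$)] {\bf $r$ flux quanta form a local excitation.} The number $r\nu$ is an integer. For each filter and each segment there are uniformly bounded operators $U,U'$, with opposite charges $\pm r\nu$, supported within distance $o(|I|)$ of the left and right ends respectively, such that $\|(S_I-UU')\Omega_\omega\|\to0$. The limits are for $|I|\to\infty$, uniformly in the position of the segment.
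\end{itemize}
We say that the bulk is of {\bf Laughlin type} if $\nu=1/r$ and (F$_r$) holds. In physical terms, $r$ quasi-holes make a hole.

\subsection{The exact exponent}
\begin{theorem}\label{th:exact}
Let $\nu>0$, assume {\rm(F$_r$)}, and put $n=r\nu$. Then there is a local operator $B$ of charge $n$ with $m(B)=n^2/\nu$.
\end{theorem}
\begin{proof}
Let $m$ be any positive integer such that $m(B)\geq m$ for all local $B$ of charge $n$. The same then holds for the charge $-n$. By Theorem \ref{th:lower}, it suffices to prove that $m\leq r^2\nu=n^2/\nu$. We do so by estimating one expectation value in two ways.

Let $\theta$ be a smooth real function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For an integer $s\geq12$ put $f(x)=2\pi r(\theta(x)-\theta(x-s-1))$. This function equals $2\pi r$ on $[0,s]$, and
\[
\|f\|^2=r^2\nu\int_0^\infty|\widehat{\theta'}(p)|^2\,\frac{4\sin^2(p(s+1)/2)}p\,dp=2r^2\nu\log s+O(1).
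\]
We take $\e=1/L$ and $W=L^2$, and let the integer $L$ tend to infinity with $s$ fixed. By Theorem \ref{th:gauss},
\begin{equation}\label{eq:first}
\lim_{L\to\infty}\f\big(e^{iJ(f)}\big)\geq c\,s^{-r^2\nu},
\end{equation}
where $c>0$ is independent of $s$.

Next we factorize $e^{iJ(f)}$. Let $F(z)=f(x/L)1_{0\leq y\leq W}$. By \eqref{eq:dressing}, $J(f)$ differs by a real constant from $Q(F)+K(F)$, where
\[
Q(F)=\sum_zF(z)Q_z,\qquad K(F)=\frac12\sum_{z,z'}\big(F(z)-F(z')\big)k_{zz'}.
\]
The unitary $G(t)=e^{-itQ(F)}e^{it(Q(F)+K(F))}$ satisfies $G'(t)=ie^{-itQ(F)}K(F)e^{itQ(F)}G(t)$. We compare it with $S(t)$ for $I=[0,sL]$ and $b=W$. Let $\Lambda$ and $\Lambda'$ be neighbourhoods, of fixed width, of the rectangles $[-L,0]\times[0,W]$ and $[sL,(s+1)L]\times[0,W]$. Outside $\Lambda\cup\Lambda'$, the only terms of $K(F)$ are those which cross the segment $I\times\{W\}$, and they have the coefficient $2\pi r$. Replacing $k$ by $k^\circ$ in these terms costs $O(L^{-\infty})$. On such a term, the conjugations by $e^{-itQ(F)}$ and by $e^{-2\pi irtQ_Y}$ differ by an amount which decreases rapidly with the distance from the ends of the segment. Thus, up to $O(L^{-\infty})$, the generator of $G$ is that of $S$ plus $T(t)+T'(t)$, where $T(t)$ and $T'(t)$ are sums of neutral, uniformly localized terms with sites in $\Lambda$ and $\Lambda'$.

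Up to the same error, $S(t)^{-1}G(t)$ is generated by $S(t)^{-1}(T(t)+T'(t))S(t)$. By (L2) the two summands are still sums of uniformly localized terms with sites in $\Lambda$ and $\Lambda'$, and they remain so after conjugation by $S_I$. There are polynomially many terms, so we may truncate each of them at distance $L/4$, with a total error $O(L^{-\infty})$. The two truncated sums have disjoint supports, and the evolution factorizes. Finally, $e^{iF(z)Q_z}=1$ wherever $F(z)=2\pi r$, so $e^{iQ(F)}$ is a product of unitaries supported in $\Lambda$ and $\Lambda'$. Altogether
\[
e^{iJ(f)}=VV'S_I+O(L^{-\infty}),
\]
where $V$ and $V'$ are neutral unitaries supported in $[-2L,2L]\times[0,2W]$ and in the translate of this box by $sL$.

For large $L$, the operator $S_I-UU'$ of (F$_r$) is supported in $\mathsf B_{W/2}((0,W))$ up to $O(L^{-\infty})$, because $sL\ll W$. By (E) and (F$_r$), its local approximant tends to zero on $\Omega$. The supports of $U$ and $U'$ lie in the two boxes above, so $V'$ commutes with $U$. Hence
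\[
\f\big(e^{iJ(f)}\big)=\f(VU\cdot V'U')+o(1)=\f(A^*B_{sL})+o(1),
\]
where $A=(VU)^*$ and $B=(V'U')_{-sL}$. These two operators have the same charge $\pm n$, are supported in $[-2L,2L]\times[0,2W]$, and are bounded independently of $s$ and $L$. Proposition \ref{pr:uniform}, with $2L$ in place of $L$, gives
\[
\lim_{L\to\infty}\f\big(e^{iJ(f)}\big)\leq Cs^{-m},
\]
with $C$ independent of $s$. Comparing with \eqref{eq:first} as $s\to\infty$, we obtain $m\leq r^2\nu$.
\end{proof}

\begin{corollary}\label{co:laughlin}
Suppose that the bulk is of Laughlin type, and let $X$ be a sufficiently large box at the edge. Every $B\in\gA(X)$ of charge one, outside a proper linear subspace, satisfies
\[
N_B(E)\asymp E^{1/\nu},\qquad\f(B^*B_x)\sim Z\,\frac{e^{-ip_1x}}{(ix)^{1/\nu}},\quad Z>0 .
\]
No localized operator of charge one has a smaller exponent.
\end{corollary}
\begin{proof}
Let $X$ contain the support of the operator given by Theorem \ref{th:exact}. Since $B\mapsto N_B(E)^{1/2}$ is a seminorm, the operators with $m(B)>1/\nu$ form a linear subspace, and this subspace is proper. Now apply Theorems \ref{th:lower} and \ref{th:integer}.
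\end{proof}

\begin{rem}
The exceptional subspace cannot be avoided. For instance, the exponent of $e^{ip_1}B_1-B$ is $m(B)+2$, by \eqref{eq:density}.
\end{rem}

\section{The non-interacting model}
As an illustration of the hypotheses (G), (E) and (C), we check them in the simplest case. Let $h^\circ$ be a translation invariant one-particle Hamiltonian of finite range, with a spectral gap around $0$, and let $h$ be its restriction to the half-plane. Suppose that the spectrum of $h$ near $0$ comes from a single simple branch $e(p)$, which vanishes only at $p_F$, with $e'(p_F)>0$.

\begin{proposition}
The quasi-free states $\omega$ and $\f$ defined by the projections $1_{h^\circ<0}$ and $1_{h<0}$ satisfy {\rm(G)}, {\rm(E)} and {\rm(C)}, with $p_n=np_F$.
\end{proposition}
\begin{proof}
Condition (G) is immediate. A particle of small energy has momentum $p_F+q$ and a hole has momentum $-p_F+q$, where in both cases $q\geq0$ and the energy lies between $\frac12e'(p_F)q$ and $2e'(p_F)q$. Adding these relations gives (C).

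Clustering along the edge follows from Wick's rule and the Riemann--Lebesgue lemma. Choose a smooth function $\chi$ which equals $1_{(-\infty,0)}$ outside a compact part of the gap, and a smooth $\psi$ supported in the gap such that $|1_{(-\infty,0)}-\chi|\leq\psi$. Smooth functions of $h$ and $h^\circ$ are rapidly approximated by polynomials. Hence the matrix elements of $\chi(h)-\chi(h^\circ)$ and of $\psi(h)=\psi(h)-\psi(h^\circ)$ on $\mathsf B_{y/2}(z)$ are $O(y^{-\infty})$. The compressions of the two projections to this ball therefore differ by $O(y^{-\infty})$ in trace norm. By the estimates of Powers and St\o rmer \cite{PS}, so do the restrictions of the two states in norm. This proves (E).
\end{proof}

\end{document}
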